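\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title{A short proof of sparse recovery for random antenna arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
H\"ugel, Rauhut and Strohmer proved that a scene of $s$ targets on a grid of $N$ cells can be recovered stably by $\ell_1$-minimization from the $n^2$ echoes of $n$ randomly placed antennas, with probability at least $1-\varepsilon$, once $n^2\geq Cs\log^2(cN/\varepsilon)$. We give a short, self-contained proof of this theorem with smaller constants. It rests on one scalar moment estimate and on a dual certificate whose terms are averaged over all orderings of the antennas. No decoupling inequality, matrix concentration inequality or enumeration of set partitions is needed. The proof applies to every orthonormal system of unimodular functions.

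\medskip
\noindent
{\bf AMS Subject Classification:} 94A12, 60E15, 90C25

\medskip
\noindent
{\bf Keywords:} Compressive sensing, array imaging, dual certificate, golfing scheme, U-statistics
\end{abstract}

\section{Introduction}

An array of $n$ antennas, each transmitting in turn while all of them receive, collects $n^2$ echoes of a distant scene. When the scene contains only $s$ point targets, one hopes to reconstruct it with little more than $\sqrt{s}$ antennas. Fannjiang, Strohmer and Yan \cite{FSY} studied $\ell_1$-minimization for this purpose, with both antennas and targets placed at random. H\"ugel, Rauhut and Strohmer \cite{HRS} then showed that of the order of $\sqrt{s}\log(N/\varepsilon)$ random antennas suffice for an arbitrary fixed scene, also in the presence of noise. Related guarantees for linear arrays with separate transmitters and receivers are given in \cite{RHE}.

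The difficulty is that the $n^2$ rows of the sensing matrix are generated by only $n$ independent variables. The proof in \cite{HRS}, which is the only one we know, deals with this twice. First, the columns belonging to the targets are shown to be well conditioned, by a tail decoupling inequality and three applications of the noncommutative Bernstein inequality. Second, the least squares dual certificate is expanded in a Neumann series. An antenna can occur in many factors of one term of this series, so the moments of the terms are estimated by summing over pairs of overlapping set partitions and counting solutions of linear systems on the grid.

Here we omit the first step and replace the second. We use a Neumann-type series in which \emph{no antenna occurs twice in a product}. Its $k$-th term is then an average of products of $k$ independent matrices, each built from about $n/k$ antennas, and its moments can be estimated one factor at a time. All that is needed is a bound for one coordinate of one factor applied to a fixed vector (Theorem~\ref{thm:batch}). Certificates for the coordinate vectors, which the same construction provides, take the place of the condition number estimate.

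Several ingredients come from earlier work. Building an inexact certificate from independent batches is the golfing scheme of Gross \cite{Gross}, used for sparse vectors by Cand\`es and Plan \cite{CP}. Closest to our construction is the recent paper of Yan et al.\ \cite{Yan} on matrix completion. Their certificate is a telescoping sum of U-statistics with distinct sample labels, and they represent the term of degree $k$ as a permutation average over $k$ disjoint batches. We use the same device, with pairs of antennas in place of single samples. The representation itself goes back to Hoeffding \cite[Section~5]{Hoeffding}; see \cite{KV} for such U-statistics in estimation, and \cite{HL} for a different refinement of golfing, with adaptive batch sizes. Estimating the $k$-th term by a moment of order inversely proportional to $k$ follows \cite{CRT,HRS}. Our contribution is to make this approach work for the dependent rows of the scattering matrix, and to reduce the whole theorem to Theorem~\ref{thm:batch}. None of the cited results is used without proof.

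Section~\ref{sec:main} recalls the model and states the theorems. Section~\ref{sec:recovery} contains a deterministic recovery criterion, and Section~\ref{sec:batch} the moment estimate. In Section~\ref{sec:certificate} we construct the certificates and finish the proof.

\section{Problem formulation and main results}\label{sec:main}

\subsection{Array imaging setup}

We use the far field model of \cite[Section~2.1]{HRS} and write $[N]=\{1,\ldots,N\}$. The resolution cells lie in a plane at distance $z_0$ from the array, and their coordinates $r_1,\ldots,r_N$ in that plane are distinct points of a translate of $d_0\Z^2$. The antenna positions $b_1,\ldots,b_n$ are independent, with uniform distribution $\nu$ on $[0,B]^2$. At wavelength $\lambda$, the normalized Green's function of cell $\ell$ is
\[
\Phi_\ell(b)=\exp\Big(\frac{2\pi i z_0}{\lambda}+\frac{\pi i}{\lambda z_0}\|r_\ell-b\|_2^2\Big).
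\]
A scene $x\in\C^N$ produces the echoes $Ax$, where the \emph{random scattering matrix} $A\in\C^{n^2\times N}$ has the entries
\begin{equation}\label{eq:A}
A_{(j,j'),\ell}=\Phi_\ell(b_j)\Phi_\ell(b_{j'}),\qquad j,j'\in[n],\ \ell\in[N].
\end{equation}
As in \cite{HRS}, we impose the \emph{aperture condition} $d_0B/(\lambda z_0)\in\N$. For $t\neq\ell$, it makes $\overline{\Phi_\ell(b)}\Phi_t(b)$ a constant multiple of $\exp(2\pi i\langle\omega,b\rangle/B)$ with $\omega\in\Z^2\setminus\{0\}$. Hence
\begin{equation}\label{eq:ons}
|\Phi_\ell|\equiv1,\qquad \int\overline{\Phi_\ell}\,\Phi_t\,d\nu=\delta_{\ell t},\qquad \ell,t\in[N].
\end{equation}

\subsection{Main results}

Let $\sigma_s(x)_1$ be the $\ell_1$-distance from $x$ to the set of vectors with at most $s$ nonzero entries. The following is \cite[Theorem~2.1]{HRS} with improved constants.

\begin{theorem}\label{thm:main}
Fix $x\in\C^N$, $s\in\N$ and $\varepsilon\in(0,1)$. Let $A$ be the random scattering matrix, and assume that
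\begin{equation}\label{eq:n}
n^2\geq 600^2\,s\log^2(6N/\varepsilon).
\end{equation}
Then the following holds with probability at least $1-\varepsilon$. For all $\eta\geq0$ and all $y$ with $\|y-Ax\|_2\leq\eta n$, every solution $\widehat x$ of
\begin{equation}\label{eq:bpdn}
\min_{z\in\C^N}\|z\|_1\quad\text{subject to}\quad\|Az-y\|_2\leq\eta n
\end{equation}
obeys
\begin{equation}\label{eq:error}
\|x-\widehat x\|_2\leq 22\sqrt{s}\,\eta+3\,\sigma_s(x)_1 .
\end{equation}
\end{theorem}

The proof uses nothing about the model beyond \eqref{eq:ons}, so we establish a more general statement.

\begin{theorem}\label{thm:general}
Let $\nu$ be any probability measure, let $\Phi_1,\ldots,\Phi_N$ satisfy \eqref{eq:ons}, and let $b_1,\ldots,b_n$ be independent with distribution $\nu$. Then Theorem~\ref{thm:main} holds for the matrix \eqref{eq:A}.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(a)] In place of $600^2=3.6\cdot10^5$, $22$ and $3$, the constants in \cite{HRS} are approximately $2.87\cdot10^6$, $23.5$ and $13.8$. The constant $6$ is the same.
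\item[(b)] The result for general systems in \cite[Theorem~2.3]{HRS} has a smaller leading constant, but it has three logarithmic factors, requires the signs of $x$ to be random, and assumes that the squares $\Phi_\ell^2$ are orthonormal too. Theorem~\ref{thm:general} makes neither assumption and covers, for instance, the Walsh system.
\end{itemize}
\end{remark}

From now on we work in the setting of Theorem~\ref{thm:general}. For $T\subset[N]$, the vector $z_T\in\C^N$ agrees with $z$ on $T$ and vanishes elsewhere. The vector $\sgn(z)$ has entries $z_\ell/|z_\ell|$, read as $0$ if $z_\ell=0$, and $\mathbf e_1,\ldots,\mathbf e_N$ is the standard basis. For a scalar random variable $Y$ we write $\|Y\|_{L^q}=(\E|Y|^q)^{1/q}$.

\section{Stable recovery via inexact dual certificates}\label{sec:recovery}

Fix $T\subset[N]$ with $|T|=s$, and let $w\in\C^N$ be supported on $T$. We call $u\in\C^N$ a \emph{certificate for $w$} if
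\begin{gather}
\|u_T-w\|_2\leq\frac16,\qquad\|u_{T^c}\|_\infty\leq\frac16,\label{eq:cert1}\\
|\langle h,u\rangle|\leq\frac{5\sqrt s}{n}\,\|Ah\|_2\quad\text{for all }h\in\C^N.\label{eq:cert2}
\end{gather}
Condition \eqref{eq:cert2} is the dual form of the requirement that $u=A^*v$ with $\|v\|_2\leq5\sqrt s/n$. The next result is a variant of the usual duality argument \cite{CP,HRS} with no separate hypothesis on singular values.

\begin{theorem}\label{thm:recovery}
Let $T$ index $s$ entries of $x$ of largest modulus. If each of the $s+1$ vectors $\sgn(x_T)$ and $\sqrt s\,\mathbf e_t$, $t\in T$, has a certificate, and if $\|y-Ax\|_2\leq\eta n$, then every solution of \eqref{eq:bpdn} obeys \eqref{eq:error}.
\end{theorem}

\begin{proof}
Put $h=\widehat x-x$ and $\sigma=\|x_{T^c}\|_1=\sigma_s(x)_1$. Both $x$ and $\widehat x$ are feasible, so $\|Ah\|_2\leq2\eta n$. If $w$ has a certificate $u$, the decomposition $w=u-(u_T-w)-u_{T^c}$ gives
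\[
|\langle h,w\rangle|\leq R:=10\sqrt s\,\eta+\tfrac16\big(\|h_T\|_2+\|h_{T^c}\|_1\big).
\]
The choices $w=\sqrt s\,\mathbf e_t$ show that $|h_t|\leq R/\sqrt s$ on $T$, hence $\|h_T\|_2\leq R$. The choice $w=\sgn(x_T)$ and the minimality of $\widehat x$ show that
\[
\|x_T\|_1+\sigma\geq\|x+h\|_1\geq|\langle x+h,\sgn(x_T)\rangle|+\|(x+h)_{T^c}\|_1
\geq\|x_T\|_1-R+\|h_{T^c}\|_1-\sigma,
\]
hence $\|h_{T^c}\|_1\leq R+2\sigma$. Inserting both bounds into the definition of $R$, we get $R\leq10\sqrt s\,\eta+(R+\sigma)/3$, that is, $R\leq15\sqrt s\,\eta+\sigma/2$. Therefore
\[
\|h\|_2\leq\sqrt{R^2+(R+2\sigma)^2}\leq\sqrt2\,R+2\sigma\leq22\sqrt s\,\eta+3\sigma.\qedhere
\]
\end{proof}

\section{Moments for one batch of antennas}\label{sec:batch}

Let $a_{j,j'}$ be the row of $A$ with index $(j,j')$, and put $H_{j,j'}=a_{j,j'}^*a_{j,j'}$. This $N\times N$ matrix is positive semidefinite and depends only on $b_j$ and $b_{j'}$. Moreover, $A^*A=\sum_{j,j'}H_{j,j'}$. For disjoint sets $I,J\subset[n]$ of $m$ transmitters and $m$ receivers, define
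\begin{equation}\label{eq:X}
X_{I,J}=\frac1{m^2}\sum_{j\in I}\sum_{j'\in J}H_{j,j'}.
\end{equation}

\begin{theorem}\label{thm:batch}
Let $q\geq2$ be an even integer, and let $I,J\subset[n]$ be disjoint sets of cardinality $m\geq72\,q\sqrt s$. For every fixed $w\in\C^N$ with at most $s$ nonzero entries and every $\ell\in[N]$,
\[
\big\|(w-X_{I,J}w)_\ell\big\|_{L^q}\leq\frac{\|w\|_2}{32\sqrt s}.
\]
\end{theorem}

We will apply a scalar moment inequality first to the transmitters and then to the receivers, as is customary for decoupled U-statistics \cite{GLZ}.

\subsection{An auxiliary result}

Up to the value of the constant, the following form of Rosenthal's inequality is known; see \cite{Latala}. We include a proof to keep the constants explicit.

\begin{lemma}\label{lem:rosenthal}
Let $Z$ be the mean of $m$ independent copies $\xi_1,\ldots,\xi_m$ of a bounded, centered, complex random variable $\xi$. Let $q\geq2$ be even and $\theta=q/m$. Then
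\[
\E|Z|^q\leq(5/4)^q\max\big\{(\theta\,\E|\xi|^2)^{q/2},\ \theta^{q-1}\E|\xi|^q\big\}.
\]
\end{lemma}

\begin{proof}
Call the maximum $\mu^q$ and put $\zeta=\|Z\|_{L^q}$. We may assume $\mu,\zeta>0$. The convex function $r\mapsto\theta^{-1}\E(\theta|\xi|/\mu)^r$ is at most $1$ at $r=2$ and at $r=q$, hence also in between. Thus
\begin{equation}\label{eq:interp}
\theta^r\,\E|\xi|^{r+1}\leq\mu^{r+1},\qquad1\leq r\leq q-1.
\end{equation}
Write $Z=\xi_1/m+W$. Since $W=\E[Z\mid\xi_2,\ldots,\xi_m]$, Jensen's inequality gives $\E|W|^r\leq\zeta^r$ for $0\leq r\leq q$. By symmetry, $\zeta^q=\E\big[\xi_1Z^{q/2-1}\overline Z^{\,q/2}\big]$. Substitute $Z=\xi_1/m+W$ in these $q-1$ factors and multiply out. The term that takes $W$ or $\overline W$ from every factor has mean zero, because $\xi_1$ is centered and independent of $W$. Using $\binom{q-1}{r}m^{-r}\leq\theta^r/r!$ and \eqref{eq:interp}, we obtain
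\[
\zeta^q\leq\sum_{r=1}^{q-1}\binom{q-1}{r}m^{-r}\,\E|\xi|^{r+1}\,\zeta^{q-1-r}
\leq\zeta^q\,\frac{\mu}{\zeta}\big(e^{\mu/\zeta}-1\big).
\]
As $\frac45(e^{4/5}-1)<1$, this forces $\mu/\zeta\geq4/5$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:batch}}

Assume $\|w\|_2=1$ and put $\theta=q/m$, so that $\theta\leq1$ and $\theta^2s\leq1$. By \eqref{eq:ons}, the functions $\psi_t=\overline{\Phi_\ell}\Phi_t$, $t\neq\ell$, are unimodular, centered and orthonormal. Set
\[
Z_t=\frac1m\sum_{j'\in J}\psi_t(b_{j'}),\qquad g(b)=\sum_{t\neq\ell}w_tZ_t\psi_t(b).
\]
The diagonal entries of $X_{I,J}$ equal $1$, so
\[
Y:=(X_{I,J}w-w)_\ell=\frac1m\sum_{j\in I}g(b_j).
\]
Let $b$ denote one of the $b_j$, $j\in I$. Apply Lemma~\ref{lem:rosenthal} conditionally on the receivers $(b_{j'})_{j'\in J}$, bound the maximum by a sum, and take expectations. This gives
\begin{equation}\label{eq:twoterms}
\E|Y|^q\leq(5/4)^q\Big[\theta^{q/2}\,\E\Big(\sum_{t\neq\ell}|w_t|^2|Z_t|^2\Big)^{q/2}+\theta^{q-1}\,\E|g(b)|^q\Big].
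\end{equation}
For the first expectation, convexity and Lemma~\ref{lem:rosenthal} yield
\[
\E\Big(\sum_{t\neq\ell}|w_t|^2|Z_t|^2\Big)^{q/2}\leq\sum_{t\neq\ell}|w_t|^2\,\E|Z_t|^q\leq(5/4)^q\theta^{q/2}.
\]
For the second, condition on $b$. Then $g(b)$ is the mean of the $m$ independent, identically distributed, centered variables $\sum_{t\neq\ell}w_t\psi_t(b)\psi_t(b_{j'})$, $j'\in J$. They have second moment at most $1$ and modulus at most $\|w\|_1\leq\sqrt s$, hence $q$-th moment at most $s^{q/2-1}$. By Lemma~\ref{lem:rosenthal},
\[
\E|g(b)|^q\leq(5/4)^q\max\big\{\theta^{q/2},\ \theta(\theta^2s)^{q/2-1}\big\}\leq(5/4)^q\theta.
\]
So \eqref{eq:twoterms} is at most $2(25\theta/16)^q$. Since $\sqrt2\cdot\frac{25}{16}<\frac94$, we conclude that $\|Y\|_{L^q}\leq\frac94\theta\leq1/(32\sqrt s)$.\qed

\section{Nonuniform recovery of a fixed scene}\label{sec:certificate}

\subsection{Averaging over permutations}

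For a scalar, vector or matrix valued function $F$ of the antenna positions, let
\[
(\Sym F)(b_1,\ldots,b_n)=\frac1{n!}\sum_{\pi}F(b_{\pi(1)},\ldots,b_{\pi(n)}),
\]
where $\pi$ runs over the permutations of $[n]$. All summands have the same distribution, so for scalar $F$ the triangle inequality gives
\begin{equation}\label{eq:contraction}
\|\Sym F\|_{L^r}\leq\|F\|_{L^r},\qquad r\geq1.
\end{equation}

Fix $T$ with $|T|=s$ and a vector $w$ supported on $T$, and let $P$ be the projection $z\mapsto z_T$. Define $z^{(0)}=w$ and, for $1\leq k\leq n/2$,
\begin{equation}\label{eq:z}
z^{(k)}=\Sym\big[(\Id-H_{2k-1,2k})P\cdots(\Id-H_{3,4})P(\Id-H_{1,2})Pw\big].
\end{equation}
This average is unchanged if $1,\ldots,2k$ are replaced by any $2k$ distinct indices.

Now let $I_1,J_1,\ldots,I_k,J_k\subset[n]$ be pairwise disjoint sets of a common cardinality $m\geq1$. Write $X_i=X_{I_i,J_i}$ and consider the golfing iteration
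\begin{equation}\label{eq:golf}
w^{(0)}=w,\qquad w^{(i)}=(\Id-X_i)\,w^{(i-1)}_T,\qquad i\in[k].
\end{equation}
Inserting \eqref{eq:X} exhibits $w^{(i)}$ as the mean of $m^{2i}$ products of the form appearing in \eqref{eq:z}, each with $2i$ distinct indices. Consequently, \emph{whatever the batch size $m$},
\begin{equation}\label{eq:key}
\Sym w^{(i)}=z^{(i)},\qquad0\leq i\leq k.
\end{equation}
In the same way, with $\preceq$ denoting the semidefinite order,
\begin{equation}\label{eq:SX}
\Sym X_k=\frac1{n(n-1)}\sum_{j\neq j'}H_{j,j'}\preceq\frac{A^*A}{n(n-1)}.
\end{equation}

\subsection{Construction of the certificates}

Identity \eqref{eq:key} lets us estimate each $z^{(k)}$ with its own batch size. Batches of size about $n/(2k)$ only allow moments of order about $n/(k\sqrt s)$, but there are $k$ contracting factors, so the tail bound will be the same for all $k$.

\begin{theorem}\label{thm:certificate}
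Let $p\in\N$ satisfy $e^p\geq2s$ and $n\geq600\,p\sqrt s$. Let $w$ be a fixed vector supported on $T$ with $\|w\|_2\leq\sqrt s$. Then, with probability at least $1-(N+1)8^{-p}$,
\begin{equation}\label{eq:u}
u=\sum_{k=1}^p\big(z_T^{(k-1)}-z^{(k)}\big)
\end{equation}
is a certificate for $w$.
\end{theorem}

\begin{proof}
Fix $k\in[p]$ and set
\[
m=\lfloor n/(2k)\rfloor,\qquad q=2\lceil p/k\rceil.
\]
Then $2p\leq kq\leq4p$ and $km\geq n/2-p\geq299\,p\sqrt s$, so $m\geq72\,q\sqrt s$. Run \eqref{eq:golf} with any $2k$ fixed disjoint sets of cardinality $m$, and put $\alpha_i=(\E\|w_T^{(i)}\|_2^q)^{1/q}$. The matrix $X_i$ is independent of $w^{(i-1)}$. Theorem~\ref{thm:batch}, applied conditionally on $w^{(i-1)}$, and the triangle inequality in $L^{q/2}$ give
\[
\|w_\ell^{(i)}\|_{L^q}\leq\frac{\alpha_{i-1}}{32\sqrt s}\quad(\ell\in[N]),\qquad
\alpha_i^2\leq\sum_{\ell\in T}\|w_\ell^{(i)}\|_{L^q}^2\leq\Big(\frac{\alpha_{i-1}}{32}\Big)^2.
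\]
Hence $\alpha_i\leq32^{-i}\sqrt s$, and by \eqref{eq:key} and \eqref{eq:contraction},
\begin{equation}\label{eq:mom1}
\|z_\ell^{(k)}\|_{L^q}\leq32^{-k},\qquad\ell\in[N].
\end{equation}

Next we bound the contribution of the $k$-th summand of $u$ to \eqref{eq:cert2}. By \eqref{eq:golf} and \eqref{eq:key}, this summand equals $\Sym[X_kw_T^{(k-1)}]$. Put
\[
\beta_k=\Big(\Sym\big\langle X_kw_T^{(k-1)},w_T^{(k-1)}\big\rangle\Big)^{1/2}.
\]
Apply the Cauchy--Schwarz inequality first to the semidefinite form given by $X_k$ and then to the average $\Sym$, in which $h$ is held fixed. Together with \eqref{eq:SX}, this shows that for every antenna configuration and every $h\in\C^N$,
\begin{equation}\label{eq:cs}
\big|\big\langle h,z_T^{(k-1)}-z^{(k)}\big\rangle\big|\leq\beta_k\,\big\langle(\Sym X_k)h,h\big\rangle^{1/2}\leq\frac{\beta_k\,\|Ah\|_2}{\sqrt{n(n-1)}}.
\end{equation}
Moreover,
\[
\big\langle X_kw_T^{(k-1)},w_T^{(k-1)}\big\rangle=\big\langle w_T^{(k-1)}-w_T^{(k)},w_T^{(k-1)}\big\rangle
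\leq\big(\|w_T^{(k-1)}\|_2+\|w_T^{(k)}\|_2\big)^2,
\]
so \eqref{eq:contraction} with $r=q/2$ gives
\begin{equation}\label{eq:mom2}
\|\beta_k\|_{L^q}\leq\alpha_{k-1}+\alpha_k\leq33\sqrt s\cdot32^{-k}.
\end{equation}

By Markov's inequality, each of the $N+1$ variables in \eqref{eq:mom1} and \eqref{eq:mom2} exceeds $4^k$ times its stated bound in modulus with probability at most $4^{-kq}\leq16^{-p}$. Take the union over these variables and over $k$. Outside an event of probability at most $(N+1)p\,16^{-p}\leq(N+1)8^{-p}$, we have
\[
\|z^{(k)}\|_\infty\leq8^{-k}\quad\text{and}\quad\beta_k\leq33\sqrt s\cdot8^{-k}\qquad\text{for all }k\in[p].
\]
Assume these inequalities. On $T$ the sum \eqref{eq:u} telescopes to $w-z_T^{(p)}$, while $u_{T^c}=-\sum_{k=1}^pz_{T^c}^{(k)}$. Since $s\leq e^p/2$, it follows that
\[
\|u_T-w\|_2\leq\sqrt s\,8^{-p}\leq\frac{\sqrt{e/2}}{8}<\frac16,\qquad
\|u_{T^c}\|_\infty\leq\sum_{k\geq1}8^{-k}=\frac17,
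\]
which proves \eqref{eq:cert1}. Finally, summing \eqref{eq:cs} over $k$ and using $n\geq600$ gives
\[
|\langle h,u\rangle|\leq\frac{33\sqrt s}{7\sqrt{n(n-1)}}\,\|Ah\|_2\leq\frac{5\sqrt s}{n}\,\|Ah\|_2,
\]
which is \eqref{eq:cert2}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:general}}

We may assume $s\leq N$, since the assertion for $s=N$ implies the one for larger $s$. Let $T$ index $s$ entries of $x$ of largest modulus, and let $p=\lceil\log(2N/\varepsilon)\rceil$. Then $e^p\geq2s$ and $p\leq\log(6N/\varepsilon)$, so \eqref{eq:n} gives $n\geq600\,p\sqrt s$. By Theorem~\ref{thm:certificate}, the vectors $\sgn(x_T)$ and $\sqrt s\,\mathbf e_t$, $t\in T$, all have certificates, except on an event of probability at most
\[
(s+1)(N+1)\,8^{-p}\leq4N^2e^{-2p}\leq\varepsilon^2\leq\varepsilon.
\]
This event does not depend on $y$ or $\eta$. Theorem~\ref{thm:recovery} now proves Theorem~\ref{thm:general}, and Theorem~\ref{thm:main} is a special case by \eqref{eq:ons}.\qed

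\begin{thebibliography}{99}

\bibitem{CP} E.~J. Cand\`es and Y.~Plan.
A probabilistic and RIPless theory of compressed sensing.
\emph{IEEE Trans. Inform. Theory}, 57:7235--7254, 2011.

\bibitem{CRT} E.~J. Cand\`es, J.~Romberg, and T.~Tao.
Robust uncertainty principles: exact signal reconstruction from highly incomplete frequency information.
\emph{IEEE Trans. Inform. Theory}, 52:489--509, 2006.

\bibitem{FSY} A.~Fannjiang, T.~Strohmer, and P.~Yan.
Compressed remote sensing of sparse objects.
\emph{SIAM J. Imaging Sci.}, 3:595--618, 2010.

\bibitem{GLZ} E.~Gin\'e, R.~Lata{\l}a, and J.~Zinn.
Exponential and moment inequalities for U-statistics.
In \emph{High Dimensional Probability II}, pages 13--38. Birkh\"auser, 2000.

\bibitem{Gross} D.~Gross.
Recovering low-rank matrices from few coefficients in any basis.
\emph{IEEE Trans. Inform. Theory}, 57:1548--1566, 2011.

\bibitem{Hoeffding} W.~Hoeffding.
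Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{HL} G.~Huang and S.~Li.
PhaseLift for coded diffraction patterns: optimal sampling rate.
Preprint, arXiv:2608.02450, 2026.

\bibitem{HRS} M.~H\"ugel, H.~Rauhut, and T.~Strohmer.
Remote sensing via $\ell_1$-minimization.
\emph{Found. Comput. Math.}, 14:115--150, 2014. Numbering as in arXiv:1205.1366.

\bibitem{KV} W.~Kong and G.~Valiant.
Estimating learnability in the sublinear data regime.
In \emph{Advances in Neural Information Processing Systems 31}, 2018.

\bibitem{Latala} R.~Lata{\l}a.
Estimation of moments of sums of independent real random variables.
\emph{Ann. Probab.}, 25:1502--1513, 1997.

\bibitem{RHE} M.~Rossi, A.~M. Haimovich, and Y.~C. Eldar.
Spatial compressive sensing for MIMO radar.
\emph{IEEE Trans. Signal Process.}, 62:419--430, 2014.

\bibitem{Yan} H.~Yan, Y.~Cao, Y.~Tong, Q.~Zhang, C.~Lu, X.~Hu, and B.~Zhou.
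Achieving order-optimal matrix completion via nuclear norm minimization.
Preprint, arXiv:2612.05894, 2026.

\end{thebibliography}

\end{document}
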